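\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nb}{\nabla}
\newcommand{\hnb}{\widehat\nabla}
\newcommand{\hg}{\hat g}
\newcommand{\g}{\gamma}
\newcommand{\dg}{\dot\gamma}
\newcommand{\s}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\title{Adapted Weyl structures and complete metrics in conformal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pseudo-Riemannian manifold without imprisoned null geodesics is
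shown to be conformal to a geodesically complete one, and, in
Lorentzian signature, to a b-complete one. This settles the problem of
spacelike completeness left open by Beem's theorem of 1976. For Lorentz
surfaces we determine exactly which conformal classes contain a complete
metric; in particular, a null complete compact Lorentz surface is
complete. The proofs rest on estimates for Weyl structures that are
defined only along a curve.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of K.~Nomizu and H.~Ozeki \cite{no}, every Riemannian
conformal class contains a complete metric: any conformal factor that
grows fast enough will do.

In indefinite signature there is an obstruction. An incomplete null
geodesic may be {\em imprisoned} in a compact set, and then no conformal
factor makes it complete. Causality conditions rule this out, and under
such conditions C.~J.~S.~Clarke \cite{cl} and H.-J.~Seifert \cite{se}
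found conformal factors that make the null, resp.\ the causal geodesics
complete. J.~K.~Beem \cite{be} then proved that a causal spacetime
without imprisoned causal curves is conformal to a timelike and null
complete one. He obtained {\em spacelike} completeness as well for open
subsets of the Minkowski plane. Whether spacelike completeness can be
added to his theorem in general is recorded as an open question in
\cite[\S 6.2]{bee}, and we know of no earlier answer, even for globally
hyperbolic spacetimes.

We answer this question affirmatively, with a weaker hypothesis and a
stronger conclusion. Theorem \ref{main} states that, in any dimension
and signature, {\em a conformal class without imprisoned null geodesics
contains a geodesically complete metric}. In Lorentzian signature this
metric is {\em b-complete} in the sense of B.~G.~Schmidt \cite{sch}, so
it is singularity-free as defined in \cite[\S 8.1]{he}.

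The difficulty is that a spacelike geodesic can turn around and return
to a compact set with a large boost, and that the turning is caused by
the very factor one is trying to choose. To break this circularity we
use estimates that are uniform in the factor. They can be phrased in terms
of a construction from F.~Belgun's work on conformal submanifolds
\cite[Section 4]{bel}, which we use to prove Proposition \ref{size}. A parametrized non-null curve is a geodesic for
exactly one Weyl structure along it, the {\em adapted} one, and on an
embedded curve this structure is induced by a metric in the conformal
class. Thus one can study the geodesics of all the metrics in the class
by looking at curves and their adapted Weyl structures, with no metric
chosen. We bound, on each compact set, all the curves whose adapted Weyl
structure satisfies one fixed inequality. The metric is chosen only
afterwards, by an exhaustion argument like those of \cite{no},
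\cite{cl}, \cite{be}.

The same approach bears on a second question, which goes back to
A.~Romero and M.~S\'anchez (see \cite{rs1}, \cite{cs}): must a null
complete compact Lorentzian manifold be complete? For tori, partial
results were obtained by Y.~Carri\`ere and L.~Rozoy \cite{cr} from the
dynamics of the null foliations. Theorem \ref{surf} shows that a Lorentz
surface, compact or not, is conformal to a complete one if and only if
its imprisoned null geodesics are complete. This answers the question in
dimension 2; we do not settle it in higher dimensions.

Section 2 fixes the notation. In Section 3 we consider Weyl structures
along curves, show that no condition on the size of the conformal factor
can imply completeness (Proposition \ref{size}), and reduce the problem
to an estimate on compact sets. This estimate is proved in Section 4.
Section 5 contains the two theorems and their consequences, among which
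the existence of complete metrics, of every topologically possible
signature, on open manifolds.

\section{Preliminaries on conformal geometry}

Throughout, $M$ is a smooth connected manifold without boundary, of
dimension $n\ge2$, and $c$ is a conformal class of smooth
pseudo-Riemannian metrics on $M$. Lorentzian signature means
$(-,+,\dots,+)$, and null vectors are non-zero.

\subsection{Scales and Weyl structures}
Choose a $c$-orthogonal splitting $TM=E_+\oplus E_-$ into a positive and
a negative definite subbundle. Reversing the sign of a metric $g\in c$
on $E_-$ gives a Riemannian metric $h$. By \cite{no} we can choose $g$
such that $h$ is complete.

\smallskip
{\noindent\bf Convention. } The metrics $g$ and $h$ are fixed from now
on. Norms $|\cdot|$, distances and balls refer to $h$. The connection
$\nb$ and the vector $\te^\sharp$ dual to a $1$-form $\te$ refer to $g$.
Note that
\begin{equation}\label{norms}
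|g(X,Y)|\le|X|\,|Y|,\qquad |\te^\sharp|=|\te|.
\end{equation}

The metrics in $c$ are $\hg=\s^{-2}g$, where $\s$ is a smooth positive
function, called the {\em scale}. The torsion-free conformal connections,
or {\em Weyl structures}, are given by
\begin{equation}\label{weyl}
\hnb_XY=\nb_XY+\te(X)Y+\te(Y)X-g(X,Y)\te^\sharp,
\end{equation}
where $\te$ is a $1$-form. The Levi-Civita connection of $\s^{-2}g$
corresponds to $\te=-d\s/\s$.

\begin{lem}\label{scale}
For every continuous $\eta:M\to(0,\infty)$ there is a scale $\s$ with
$\s\le\eta$ and $|d\s|\le1$.
\end{lem}
\begin{proof}
Let $(\chi_i)_{i\ge1}$ be a locally finite partition of unity with
compact supports. Set $\s:=\sum\varepsilon_i\chi_i$, where
$\varepsilon_i>0$ satisfies $\varepsilon_i\le\eta$ on the support of
$\chi_i$ and $\varepsilon_i|d\chi_i|\le2^{-i}$.
\end{proof}

\subsection{Completeness and imprisonment}
A {\em null ray} is an affinely parametrized null geodesic
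$\g:[0,b)\to M$ that cannot be extended beyond $b$. It is {\em complete}
if $b=\infty$, and {\em imprisoned} if its image is relatively compact.
The metrics $g$ and $\s^{-2}g$ have the same null rays, with affine
parameters related by $d\hat s=\s^{-2}ds$. Hence imprisonment, and the
completeness of an imprisoned ray, depend on $c$ alone.

There are no imprisoned null rays under the hypothesis of Beem's
theorem, in particular in strongly causal spacetimes
\cite[Proposition 6.4.7]{he}.

\begin{defi}
A Lorentzian metric is {\em b-complete} if every $C^1$ curve
$\g:[0,b)\to M$, $b<\infty$, whose velocity has components $u_i$ with
$\sum u_i^2\le1$ in a parallel orthonormal frame, has a limit at $b$.
\end{defi}

This is the definition of \cite[\S 8.1]{he}, since every curve of finite
generalized affine length has such a parametrization. A b-complete metric
is geodesically complete, and its inextendible timelike curves of bounded
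acceleration have infinite length.

\begin{lem}\label{null}
Suppose that all imprisoned null rays are complete. For $K\subset M$
compact and $R,T>0$ there is a constant $C$ such that every null
$g$-geodesic $\g:[0,t]\to K$ with $t\le T$ and $|\dg(0)|\le R$ satisfies
$|\dg(t)|\le C$.
\end{lem}
\begin{proof}
Otherwise there are such geodesics $\g_k:[0,t_k]\to K$ with
$\dg_k(0)\to v$, $t_k\to t_*$ and $|\dg_k(t_k)|\to\infty$. By continuous
dependence on the initial data, the geodesic with initial velocity $v$
is not defined on all of $[0,t_*]$. It is therefore a null ray on some
$[0,b)$ with $b\le t_*$. Each of its points is a limit of points of $K$,
so it is imprisoned and incomplete, a contradiction.
\end{proof}

\section{Weyl structures along curves}

\subsection{Adapted Weyl structures}
For $X=\dg$, formula \eqref{weyl} involves only the values of $\te$ at
the points of the curve $\g$. This suggests the following

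\begin{defi}
A {\em gauge} along a $C^1$ curve $\g:I\to M$ is a pair $(\s,\te)$, where
$\s:I\to(0,\infty)$ is $C^1$ and $\te$ is a continuous section of
$\g^*T^*M$ such that $\te(\dg)=-\dot\s/\s$. The gauge is {\em moderate}
if
\begin{equation}\label{mod}
\s\le1\quad\mbox{and}\quad\s|\te|\le1.
\end{equation}
\end{defi}

A gauge defines a scalar product $\hg=\s^{-2}g$ on $\g^*TM$ and, by
\eqref{weyl}, a connection $\hnb$ that preserves it. A scale with
$\s\le1$ and $|d\s|\le1$ induces a moderate gauge along every curve.

\begin{lem}[cf.\ {\cite[Section 4]{bel}}]\label{adapt}
A smooth nowhere null regular curve has exactly one gauge for which it is
a geodesic of unit speed, namely
$$\s=|g(\dg,\dg)|^{1/2},\qquad
\te^\sharp=\frac{\nb_{\dg}\dg-2(\dot\s/\s)\dg}{g(\dg,\dg)}.$$
If the curve is properly embedded, this gauge is induced by a scale on $M$.
\end{lem}
\begin{proof}
The formulas follow from \eqref{weyl} with $X=Y=\dg$, and they imply
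$\te(\dg)=-\dot\s/\s$. The pair $(-\log\s,\te)$ is thus a $1$-jet of a
function along the curve. It is realized in each submanifold chart by a
function that is affine in the transverse coordinates. Gluing these
functions with a partition of unity does not change the $1$-jet.
\end{proof}

So, for a non-null geodesic, condition \eqref{mod} is a property of the
parametrized curve alone. The lemma also shows why some condition on
$d\s$ is needed:

\begin{prop}\label{size}
Let $(M,c)$ be a strongly causal spacetime, $\hg\in c$, and let
$\varepsilon:M\to(0,\infty)$ be continuous. There is a smooth function
$f$ with $|f|<\varepsilon$ such that $e^{2f}\hg$ is both timelike and
spacelike incomplete.
\end{prop}
\begin{proof}
A null ray $\g:[0,b)\to M$ of $\hg$ is properly embedded, by strong
causality. Let $V$ be a parallel null field along $\g$ with
$\hg(\dg,V)=1$. For a small enough continuous $r>0$, the map
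$(t,\delta)\mapsto\exp^{\hg}_{\g(t)}(\delta V)$ is a proper embedding of
$\{|\delta|\le r(t)\}$. The $\delta$-lines are null geodesics and $V$ is
parallel, so the induced metric is
$$2\,dt\,d\delta+k(t,\delta)\,\delta^2dt^2$$
for a smooth function $k$. Choose a smooth $\psi\ge0$ with $e^{-\psi}<r$
and $\psi'(t)\ge1+\max_\delta|k(t,\delta)|$. The two curves
$\delta=\mp e^{-\psi(t)}$ have squared speed
$\pm2\psi'e^{-\psi}+ke^{-2\psi}$. One is spacelike, the other is
timelike, and their lengths are at most
$\sqrt3\int\psi'e^{-\psi/2}dt\le2\sqrt3$.

Parametrize them by $\hg$-arc length. They are disjoint and properly
embedded, so Lemma \ref{adapt} gives a function $f$, vanishing on both,
such that both are geodesics of $e^{2f}\hg$. They are inextendible and of
finite length. Finally, multiply $f$ by a cut-off function that equals
$1$ near the curves and is supported in $\{|f|<\varepsilon\}$.
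\end{proof}

\subsection{Moderate curves}
We shall estimate two kinds of curves. Each comes with a distinguished
$\hnb$-parallel vector field $e$.

\begin{defi}
A {\em moderate geodesic} is a regular curve with a moderate gauge such
that $\hnb_{\dg}\dg=0$ and $\hg(\dg,\dg)\in\{-1,0,1\}$; we set $e:=\dg$.

In Lorentzian signature, a {\em moderate framed curve} is a $C^1$ curve
with a moderate gauge and a $\hnb$-parallel, $\hg$-orthonormal frame
$e_0,\dots,e_{n-1}$, with $e_0$ timelike, such that $\dg=\sum u_ie_i$ and
$\sum u_i^2\le1$; we set $e:=e_0$.

In both cases, the {\em momentum} of the curve is $p:=\s^{-2}e$.
\end{defi}

The weight is chosen so that $g(p,\cdot)=\hg(e,\cdot)$. With this weight,
the terms of \eqref{weyl} that are quadratic in the boost of $e$ cancel:

\begin{lem}\label{mom}
At each point of a moderate geodesic or of a moderate framed curve we can
write
\begin{equation}\label{vel}
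\dg=\mu\s^2p+Z,\qquad|\mu|\le2,\quad|Z|\le2\s,
\end{equation}
and we have
\begin{equation}\label{lin}
\s^2|g(p,p)|\le1,\qquad|\nb_{\dg}p|\le5|p|.
\end{equation}
\end{lem}
\begin{proof}
For a geodesic take $\mu=1$ and $Z=0$. For a framed curve, choose
$h$-unit vectors $f_0\in E_-$ and $f_1\in E_+$ such that
$e=\s(\cosh t\,f_0+\sinh t\,f_1)$ with $t\ge0$, and put
$e':=\s(\sinh t\,f_0+\cosh t\,f_1)$. Then
$$\dg=a_0e+a_1e'+W,\qquad W\perp f_0,f_1,\qquad
a_0^2+a_1^2+\s^{-2}|W|^2\le1.$$
Since $e'-e=\s\exp(-t)(f_1-f_0)$, we obtain \eqref{vel} with
$\mu:=a_0+a_1$ and $Z:=a_1(e'-e)+W$.

The first inequality in \eqref{lin} holds because
$\s^2g(p,p)=\hg(e,e)$. For any $\hnb$-parallel field $e$ and
$p=\s^{-2}e$, formula \eqref{weyl} and $\te(\dg)=-\dot\s/\s$ give
\begin{equation}\label{dp}
\nb_{\dg}p=\te(\dg)p-\te(p)\dg+\hg(\dg,e)\te^\sharp.
\end{equation}
By \eqref{vel}, the first two terms add up to $\te(Z)p-\te(p)Z$, whose
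norm is at most $4|p|$ by \eqref{mod}. The last term vanishes for a null
geodesic. In all other cases $|\hg(\dg,e)|\le1$ and $\s^2|g(p,p)|=1$, so
that $|\te^\sharp|\le\s^{-1}\le|p|$ by \eqref{norms}.
\end{proof}

Let $\F$ denote one of the following three families: the null moderate
geodesics, all moderate geodesics, or the moderate framed curves.

\begin{defi}
The family $\F$ is {\em controlled} if, for every compact $K\subset M$
and all $R,T>0$, there is a constant $C$ such that $|p|\le C$ along every
curve $\g:[0,t]\to K$ in $\F$ with $t\le T$ and $|p(0)|\le R$.
\end{defi}

No metric other than $g$ and $h$ enters this definition, so the constants
$C$ can be used to choose one.

\begin{prop}\label{exh}
If $\F$ is controlled, there is a continuous $\eta:M\to(0,1]$ such that,
for every scale with $\s\le\eta$ and $|d\s|\le1$, the metric $\s^{-2}g$
is null complete, resp.\ geodesically complete, resp.\ b-complete. If $M$
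is compact, every metric in $c$ has this property.
\end{prop}
\begin{proof}
Let $K_j$ be the closed ball of radius $j$ about a fixed point, and let
$C_j$ be the constant for $K=K_j$ and $R=T=j$. Choose $\eta$ such that
\begin{equation}\label{eta}
2\eta^2C_j+2\eta<1/j\quad\mbox{on }K_j\sm K_{j-1},\qquad j\ge2.
\end{equation}
Let $\s$ be as in the statement, and let $\g:[0,b)\to M$, $b<\infty$, be
a curve in $\F$ whose gauge is induced by $\s$. Take $j\ge2$ such that
$b\le j$, $|p(0)|\le j$ and $\g(0)\in K_{j-1}$.

As long as $\g$ has not left $K_j$ we have $|p|\le C_j$. By \eqref{vel}
and \eqref{eta}, its speed in $K_j\sm K_{j-1}$ is then less than $1/j$.
Crossing this shell would take more time than $j$, so $\g$ stays in
$K_j$. Consequently $p$ and $\dg$ are bounded on $[0,b)$, and $\g$ has a
limit at $b$. If $\g$ is a geodesic, its velocity stays in a compact
subset of $TM$, so it extends beyond $b$.

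If $M$ is compact, the bound on $p$ holds with $K=M$ for every scale with
$\s\le1$ and $|d\s|\le1$. Every scale has a constant multiple of this
kind.
\end{proof}

\begin{rem}
For a null moderate geodesic, \eqref{dp} gives $\nb_{\dg}p=0$, while
$\dg=\s^2p$ with $\s\le1$. Hence $p$ is the velocity of a $g$-geodesic
whose affine parameter advances more slowly than that of $\g$. Lemma
\ref{null} and Proposition \ref{exh} thus show that $c$ contains a null
complete metric if and only if its imprisoned null rays are complete.
\end{rem}

\section{Estimates on compact sets}

Lemma \ref{mom} bounds the covariant derivative of $p$ linearly. It
remains to bound the boost produced by $\nb$ itself along a nearly null
curve.

\subsection{Conserved energies}
Let $\G$ be the geodesic spray of $g$, a vector field on $TM$.

\begin{defi}
The class $c$ is {\em tame} if, for every compact $K\subset M$, there is
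a smooth function $N:TM\sm0\to(0,\infty)$, positively homogeneous of
degree $1$, such that $\G N=0$ at all null vectors over $K$.
\end{defi}

This does not depend on $g$: for $\s^{-2}g$, replace $N(v)$ by
$N(\s^{-2}v)$.

\begin{example}\label{kill}
If a Lorentzian class has a timelike conformal vector field $T$, then
$N(v):=\left(g(T,v)^2+g(v,v)^2|v|^{-2}\right)^{1/2}$ is positive, and it
is constant along null geodesics. So the class is tame. The conserved
quantity $g(T,v)$ is the one used in \cite{rs2}.
\end{example}

The next proposition is a case of the solvability of a transport equation
on a compact set that contains no orbit \cite[Theorem 6.4.1]{dh}. We give
a direct proof.

\begin{prop}\label{tame}
A conformal class without imprisoned null rays is tame.
\end{prop}
\begin{proof}
The vector field $|v|^{-1}\G$ is invariant under dilations, so it
descends to a field $\Xi$ on the sphere bundle
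$\pi:SM=(TM\sm0)/\R_+\to M$. Its orbits project to the geodesics of $g$,
parametrized by $h$-arc length. Since $h$ is complete, so is the flow
$\Phi_t$ of $\Xi$. The function $a:=|v|^{-1}\G\log|v|$ also descends to
$SM$. For $N=|v|\exp\varphi$, with $\varphi\in C^\infty(SM)$, we have
$$|v|^{-1}\G\log N=a+\Xi\varphi.$$
We must therefore solve $\Xi\varphi=-a$ on the compact set $\Sigma$ of
null directions over $K$.

Choose a smooth $\chi:M\to[0,1]$ that vanishes on $K$ and equals $1$
outside a compact set $K'\supset K$, and put
$$B(z,t):=\int_0^t\chi(\pi\Phi_\tau z)\,d\tau.$$
For $z\in\Sigma$, the null ray defined by $z$ reaches a point at distance
$2$ from $K'$, so $B(z,t)>1$ for some $t$. By compactness and the
monotonicity of $B$ in $t$, there is a $T$ such that $B(z,T)>1$ on
$\Sigma$. Let $\rho:\R\to\R$ be smooth, with $\rho(0)=1$ and $\rho=0$ on
$[1,\infty)$, and define
$$\varphi(z):=\int_0^Ta(\Phi_tz)\,\rho(B(z,t))\,dt.$$
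Then
$$\varphi(\Phi_\tau z)=\int_\tau^{T+\tau}a(\Phi_tz)\,
\rho\big(B(z,t)-B(z,\tau)\big)\,dt.$$
Differentiate at $\tau=0$, for $z\in\Sigma$. The upper limit contributes
nothing, because $B(z,T)>1$. Neither does the integrand, because
$\chi(\pi z)=0$. The lower limit contributes $-a(z)$, as required.
\end{proof}

\begin{prop}\label{control}
If $c$ is tame, the moderate geodesics are controlled. In Lorentzian
signature, so are the moderate framed curves.
\end{prop}
\begin{proof}
Fix $K$ and a corresponding function $N$. We write $C$ for constants that
depend only on these. Over $K$ we have $C^{-1}|v|\le N(v)\le C|v|$, and
we claim that
\begin{equation}\label{GN}
|\G N(v)|\le C|g(v,v)|.
\end{equation}
Both sides are homogeneous of degree $2$, so let $|v|=1$. If $g$ is
definite, the claim is clear. Otherwise write
$v=\cos t\,v_++\sin t\,v_-$, with unit vectors $v_\pm\in E_\pm$ and
$0\le t\le\pi/2$. The smooth function $\G N$ vanishes for $t=\pi/4$, and
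$|t-\pi/4|\le|\cos2t|=|g(v,v)|$. This proves \eqref{GN}.

Denote by $D_XN(v)$ the derivative of $N$ at $v$ along the
$\nb$-horizontal lift of $X$, and by $\partial N_v$ its fibre derivative.
Then $D_vN(v)=\G N(v)$ and, by homogeneity, $|D_XN(v)|\le C|X|\,|v|$ and
$|\partial N_v|\le C$ over $K$. Along a moderate curve in $K$ the
momentum never vanishes, and \eqref{vel} gives
$$\frac{d}{ds}N(p)=\mu\s^2\,\G N(p)+D_ZN(p)+\partial N_p(\nb_{\dg}p).$$
By \eqref{GN} and \eqref{lin}, the first term is bounded by a constant.
The other two are bounded by $C|p|$. Hence
$$\Big|\frac{d}{ds}N(p)\Big|\le C\,(1+N(p)),$$
and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Lorentz surfaces}
In dimension $2$ no conserved energy is needed, because a nearly null
moderate curve is shadowed by a true null geodesic. The argument is in
the spirit of the distortion estimates of Denjoy and Schwartz in
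one-dimensional dynamics.

\begin{prop}\label{shadow}
If all imprisoned null rays of a Lorentz surface are complete, its
moderate framed curves are controlled.
\end{prop}
\begin{proof}
The hypothesis lifts to finite covers, and the conclusion descends from
them. So we may assume that $E_+$ and $E_-$ are trivial. There are then
$h$-orthonormal null fields $X_1,X_2$ with $g(X_1,X_2)=1$, and a $1$-form
$\omega$ such that
$$\nb X_1=\omega\otimes X_1,\qquad\nb X_2=-\omega\otimes X_2.$$
Fix a compact set $K$, and let $K'$ be its closed $1$-neighborhood. The
constants $C$ and those implicit in $O(\cdot)$ depend on $K$ only. We
shall find $s_0\in(0,1]$, depending only on $K$, such that along any
moderate framed curve $\g:[0,t]\to K$ with $t\le s_0$, the momentum is
bounded in terms of an upper bound $R$ for $|p(0)|$. The proposition then
follows by iteration.

The null fields $(e_1\pm e_0)/\sqrt2$ are $\hnb$-parallel. Up to order
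and a common sign, they are $\s^2AX_1$ and $\s^2BX_2$, where
\begin{equation}\label{AB}
A,B>0,\qquad AB=\s^{-2}\ge1,\qquad 2|p|^2=A^2+B^2.
\end{equation}
In this frame,
\begin{equation}\label{v2}
\dg=\frac{w_1}{B}X_1+\frac{w_2}{A}X_2,\qquad w_1^2+w_2^2\le1.
\end{equation}
Apply \eqref{dp} to these two parallel fields. Since
$\te^\sharp=\te(X_2)X_1+\te(X_1)X_2$, we find
$$\dot A+A\,\omega(\dg)=2w_2\te(X_2),\qquad
\dot B-B\,\omega(\dg)=2w_1\te(X_1).$$
As $|\te|\le\sqrt{AB}$, this gives
\begin{equation}\label{logs}
\Big|\frac{\dot A}{A}+\omega(\dg)\Big|\le2\sqrt{\frac BA},\qquad
\Big|\frac{\dot B}{B}-\omega(\dg)\Big|\le2\sqrt{\frac AB}.
\end{equation}

Put $r:=\log(A/B)$. By \eqref{AB} and \eqref{v2},
$|\dg|\le\s(A+B)\le2\exp(|r|/2)$, so \eqref{logs} implies
$|\dot r|\le C\exp(|r|/2)$. Suppose that $r$ vanishes somewhere on
$[0,t]$. If $s_0$ is small enough, then $|r|\le1$ on the whole interval.
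By \eqref{logs}, the logarithmic derivatives of $A$ and $B$ are bounded,
and we are done.

We may therefore assume, by symmetry, that $A>B$ on $[0,t]$. In
particular $A\ge1$ and $|p|\le A\le\sqrt2\,|p|$. With
$\kappa:=\omega(X_1)$, we obtain from \eqref{v2} and \eqref{logs}
\begin{equation}\label{A}
\frac{\dot A}{A}=-\kappa(\g)\frac{w_1}{B}+O(1).
\end{equation}

Let $\phi_\delta$ be the flow of $X_2$. We have
$[X_1,X_2]=-\omega(X_2)X_1-\kappa X_2$. Hence, for $y\in K$ and
$|\delta|\le1$,
$$d\phi_\delta(X_1(y))=\alpha(y,\delta)X_1+\beta(y,\delta)X_2,$$
$$\alpha=1+O(\delta),\qquad\beta=-\kappa(y)\delta+O(\delta^2).$$
We slide $\g$ along $X_2$ onto a leaf of $X_1$. Namely, we set
$x(s):=\phi_{\delta(s)}(\g(s))$, where
\begin{equation}\label{del}
\dot\delta=-\frac{w_2}{A}-\frac{w_1}{B}\beta(\g,\delta),\qquad\delta(0)=0.
\end{equation}
This equation says precisely that $\dot x=\alpha\,(w_1/B)X_1$. Consider
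$z:=A\delta$. As long as $|z|\le1$ we have $|\delta|\le1$. In $\dot z$,
the terms containing $\kappa$ that come from \eqref{A} and from
\eqref{del} cancel, and there remains
$$\dot z=-w_2+O(z)+O\Big(\frac{z^2}{AB}\Big)=O(1).$$
So, if $s_0$ is small enough, $\delta$ is defined on $[0,t]$ and
$|\delta|\le1/A$ there. In particular $x$ stays in $K'$.

Let $q=QX_1$ be the $\nb$-parallel field along $x$ with $Q(0)=A(0)$.
Since $|\delta|/B\le1/(AB)\le1$,
$$\frac{\dot Q}{Q}=-\kappa(x)\,\alpha\,\frac{w_1}{B}
=-\kappa(\g)\frac{w_1}{B}+O(1).$$
Comparing with \eqref{A}, we get $C^{-1}A\le Q\le CA$ on $[0,t]$.
Moreover
$$\dot x=\dot\lambda\,q,\qquad\mbox{where }\lambda(0):=0,\quad
\dot\lambda:=\frac{\alpha w_1}{BQ}=O\Big(\frac1{AB}\Big)=O(1).$$
Thus $q$, as a curve in $TM$, solves $\dot q=\dot\lambda\,\G(q)$. In
other words, $q(s)$ is the velocity, at the parameter value $\lambda(s)$,
of the null $g$-geodesic with initial velocity $q(0)$. We have
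$|\lambda(s)|\le C$, and the segment of this geodesic between $0$ and
$\lambda(s)$ is contained in $x([0,s])\subset K'$. Lemma \ref{null},
applied to $\pm q(0)$, bounds $Q=|q|$ in terms of $K$ and $R$. The same
then holds for $A$ and for $|p|$.
\end{proof}

\section{Complete metrics in a conformal class}

We can now answer the question left open by Beem's theorem.

\begin{thrm}\label{main}
Let $(M,c)$ be a conformal manifold, of any dimension and signature,
that has no imprisoned null ray or, more generally, is tame. Then $c$
contains a geodesically complete metric, which is b-complete if the
signature is Lorentzian.

More precisely, there is a continuous $\eta:M\to(0,1]$ such that
$\s^{-2}g$ has these properties for every scale with $\s\le\eta$ and
$|d\s|\le1$. If $M$ is compact and $c$ is tame, every metric in $c$ has
these properties.
\end{thrm}
\begin{proof}
The class is tame by Proposition \ref{tame}. By Proposition
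\ref{control}, the moderate geodesics are controlled, and so are the
moderate framed curves in the Lorentzian case. Proposition \ref{exh}
provides $\eta$ and the last statement, and Lemma \ref{scale} provides
$\s$.
\end{proof}

In particular, every globally hyperbolic, stably causal or strongly
causal spacetime is conformal to a b-complete one. By Proposition
\ref{size}, the bound on $d\s$ cannot be omitted. By Example \ref{kill},
the theorem also applies to any Lorentzian manifold with a timelike
conformal vector field. For compact manifolds of this kind, it
strengthens the geodesic completeness proved in \cite{rs2} to
b-completeness.

\begin{example}
Some hypothesis on the null rays is necessary. On Misner's cylinder
$S^1\times\R$, with the metric $2\,du\,dv+v\,du^2$, the circle $v=0$ is a
null geodesic on which $\ddot u=\frac12\dot u^2$. It is imprisoned and
incomplete, so this conformal class contains no complete metric.
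\end{example}

For surfaces, this is the only obstruction:

\begin{thrm}\label{surf}
For a Lorentzian conformal surface $(M,c)$ the following are equivalent:
\begin{enumerate}
\item every imprisoned null ray is complete;
\item $c$ contains a null complete metric;
\item $c$ contains a geodesically complete metric;
\item $c$ contains a b-complete metric.
\end{enumerate}
On a compact Lorentz surface, null completeness, geodesic completeness
and b-completeness are equivalent, and they depend only on the conformal
class.
\end{thrm}
\begin{proof}
The implications $(4)\Rightarrow(3)\Rightarrow(2)$ are clear, and
$(2)\Rightarrow(1)$ holds because $(1)$ is conformally invariant. If
$(1)$ holds, Propositions \ref{shadow} and \ref{exh} and Lemma
\ref{scale} give $(4)$. If $M$ is also compact, these two propositions
show that every metric in $c$ is b-complete.
\end{proof}

Theorem \ref{main} also shows that, on an open manifold, completeness
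imposes no topological restriction.

\begin{cor}
On a connected non-compact manifold, every pseudo-Riemannian metric is
homotopic to a geodesically complete one. Every such manifold carries a
stably causal, b-complete Lorentzian metric.
\end{cor}
\begin{proof}
We use Gromov's theorem that, on an open manifold, every formal solution
of an open, diffeomorphism-invariant differential relation is homotopic
to a genuine solution \cite[\S 7.2]{em}. Consider the pairs $(g_1,f)$,
formed by a metric of the given signature and a function, such that the
Hessian of $f$ with respect to $g_1$ is positive definite. This relation
is open and invariant. A formal solution is given, at each $x\in M$, by
the $2$-jet of the original metric $g$ and the $2$-jet of a function with
value $0$, differential $0$ and Hessian $h_x$ at $x$. So there is a
solution $(g_1,f)$ with $g_1$ homotopic to $g$.

Suppose that $g_1$ has an imprisoned null ray. Its limit set in $SM$ is
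compact, non-empty, and invariant under the flow $\Phi$ associated with
$g_1$ as in Proposition \ref{tame}. At a point of this set where
$f\circ\pi$ is maximal, we obtain a geodesic along which $f$ has a local
maximum. This contradicts the positivity of the Hessian, so Theorem
\ref{main} applies to the class of $g_1$.

For the second claim, take a function $t$ without critical points, which
exists on every open manifold (by Gromov's theorem again), and a
Riemannian metric $k$. The Lorentzian metric $k-2\,dt^2/|dt|_k^2$ has $t$
as a time function. It is thus stably causal, and Theorem \ref{main}
applies.
\end{proof}

In dimension at least $3$ a gap remains between the necessary condition,
that imprisoned null rays be complete, and the sufficient condition of
tameness. The proof of Proposition \ref{shadow} uses the fact that, on a
surface, the boost along a null geodesic also governs the separation of
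the neighboring null geodesics. In higher dimensions these can separate
much faster. We do not know whether Theorem \ref{surf} holds there, and
for compact manifolds this contains the question of Romero and
S\'anchez.

\end{document}
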